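# Bubbles with Global Monopoles of Any Charge and Their Negative Modes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The decay of the symmetric phase of the $O(3)$ model at high temperature is reconsidered. It is proved that a bubble can hold a global monopole of any charge at its center, once its wall is thin enough. It is also proved that, for any number of scalar fields, any potential and any temperature, a bubble with a single negative mode is spherically symmetric. No bubble containing a monopole therefore qualifies as a decay channel. The hedgehog bubble has at least four negative modes, and the one of least action has at least nine when the wall is thick.

&nbsp;

In the semiclassical theory of metastability, both quantum and thermal decay proceed through a saddle point of the Euclidean action with exactly one negative mode [1–4]. The saddle point of least action is known to be spherical for one field [5], for several fields [6], and for one field at finite temperature [7]. This leaves room for further channels of higher action. Kim [8] found a candidate in the $O(3)$ model, a bubble with a unit global monopole at its center. He estimated that it can be produced more often than the ordinary bubble, and left the counting of its negative modes open (see also [9]).

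Nonspherical bounces have lately been computed numerically [10]. Chen, Dai and Xiao [11] then proved that, for one real field on $\mathbb R^4$ with a massive false vacuum, a nonspherical bounce whose velocity vanishes on a time slice has at least three negative modes. Their proof uses the sign of the field and does not apply to a multiplet. In this note we construct bubbles with monopoles of every charge, and we determine for arbitrary multiplets the symmetry that a small number of negative modes enforces.

The question is which solutions, of action $S_n$ and prefactor $A_n$, belong in the rate per unit volume
$$\Gamma/{\rm Vol}=\sum_n A_ne^{-S_n}.\tag{1}$$
We start from the model of Ref. [8], a triplet $\phi$ of amplitude $f=|\phi|$ with
$$S_E=\int_0^{1/T}\!d\tau\int d^3x\Big\{\tfrac12|\partial_\tau\phi|^2+\tfrac12|\nabla\phi|^2+V\Big\},\qquad V=\frac{\lambda}{v^2}(f^2+\alpha v^2)(f^2-v^2)^2-\lambda\alpha v^4,\tag{2}$$
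where $0<\alpha<1/2$. The wall is thin for small $\alpha$. Measuring $\phi$ in units of $v$ and length in units of $1/(\sqrt\lambda v)$, we have
$$V=a_2f^2-a_4f^4+f^6=U(f)-\alpha P(f),\tag{3}$$
with $a_2=1-2\alpha$, $a_4=2-\alpha$, $U=f^2(1-f^2)^2$ and $P=f^2(2-f^2)$.

At high temperature the relevant fields are static. For $\phi\in H^1(\mathbb R^3)$ put
$$K[\phi]=\int|\nabla\phi|^2,\qquad \Omega[\phi]=-\int V,\qquad B[\phi]=\max_{s>0}\Big(\frac s2K-s^3\Omega\Big)=\Big(\frac{K^3}{54\,\Omega}\Big)^{1/2},\tag{4}$$
the last being defined when $\Omega>0$. It is invariant under dilations. A solution obeys Derrick's relation $K=6\Omega=3B$ [12], and its action is $S_E=vB/(\sqrt\lambda\,T)$. Conversely, a stationary point of $B$ becomes a solution when dilated so that $K=6\Omega$. The ordinary bubble $\phi_0(r)$, with $0<\phi_0\le1$, minimizes $B$ among real functions [5]. We write $B_0=B[\phi_0]$.

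The spherical ansatz of Ref. [8] admits only the charges $0$ and $1$. We use instead cylindrical coordinates $(\rho,\varphi,z)$ and
$$\phi=\big(F(\rho,z)\cos n\varphi,\ F(\rho,z)\sin n\varphi,\ G(\rho,z)\big),\qquad F\text{ even and }G\text{ odd in }z.\tag{5}$$
Let $B_n$ be the infimum of $B$ over such fields. Our first result is the following.

**(A)** *There are constants $c,C>0$ such that, for every integer $1\le n\le c/\alpha$, the infimum $B_n$ is attained by a smooth solution which vanishes only at the origin and has winding number $n$ on every sphere around it. Moreover*
$$B_0<B_n\le(1+Cn\alpha)B_0 .\tag{6}$$

Charge $-n$ is obtained by reversing the second component. The proof has four steps.

First we collect thin-wall estimates, using Modica's level-set method [13]. For a field with $f\le1$ and $\Omega>0$, let $E_t=\{f>t\}$ and define $\ell$ and $\mathcal A$ by
$$\int P(f)=\frac{4\pi}3\ell^3,\qquad \mathcal A=\int\sqrt{2U(f)}\,|\nabla f|=\int_0^1\sqrt{2U(t)}\ {\rm Area}(\partial E_t)\,dt .\tag{7}$$
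The condition $\Omega>0$ means $\int U<\alpha\int P$. Also $|P(f)-1_{E_t}|\le C_tU(f)$, with $C_t=\max\{2(1-t^2)^{-2},t^{-2}\}$. These facts and the isoperimetric inequality give, as $\alpha\to0$,
$$|E_t|=\frac{4\pi}3\ell^3\big(1+O(\alpha)\big),\qquad {\rm Area}(\partial E_t)\ge4\pi\ell^2\big(1-O(\alpha)\big),\tag{8}$$
uniformly in the field and locally uniformly in $0<t<1$. Thus $\mathcal A\ge4\pi\sigma\ell^2(1-o(1))$, where $\sigma=\int_0^1\sqrt{2U}\,dt$ is the wall tension.

The Schwarz inequality gives $\mathcal A^2\le2K\int U$, so that $\frac s2K+s^3\int U\ge s^2\mathcal A$. Inserting this in Eq. (4), we find
$$B\ge B_*\Big(\frac{\mathcal A}{4\pi\sigma\ell^2}\Big)^3,\qquad B_*=\frac{16\pi\sigma^3}{3\alpha^2}.\tag{9}$$
The kink $f=(1+e^{2\sqrt2(r-R)})^{-1/2}$ with $R=2\sigma/\alpha$ has $K\sim4\pi\sigma R^2$ and $\Omega\sim\frac{2\pi}3\sigma R^2$, hence $B\sim B_*$. Therefore $B_0=B_*(1+o(1))$.

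For a solution, $\Omega=B/2$ and $K=3B$ imply $B\le\frac{8\pi}3\alpha\ell^3$ and $\mathcal A^2\le8\pi B\alpha\ell^3$. So for small $\alpha$, every solution with $f\le 1$ and $B_0\le B\le2B_0$ has $\alpha\ell$ bounded above and below by positive constants.

Second, we try the field $\phi_0(r)\hat e_n$, where $\hat e_n$ has azimuth $n\varphi$ and polar angle $\Theta$ given by $\tan(\Theta/2)=\tan^n(\theta/2)$. This map has $\int_{S^2}|\nabla\hat e_n|^2=8\pi n$ [14]. The trial field lies in $H^1$, has the form (5) and has the same $\Omega$ as $\phi_0$, while
$$K=3B_0+8\pi n\int_0^\infty\phi_0^2\,dr .$$
Split the integral at $r=\ell$. Since $\phi_0^2\le P(\phi_0)\le 1$, it is at most $4\ell/3=O(1/\alpha)$. This proves the upper bound in Eq. (6). We take $c$ so small that $B_n<2B_0$.

Third, we show by concentration-compactness [15] that $B_n$ is attained. Put $\kappa_n=(54B_n^2)^{1/3}$. Then $K\ge\kappa_n\Omega_+^{1/3}$ in the class (5), and $K\ge\kappa_0\Omega_+^{1/3}$ for real functions, where $+$ denotes the positive part.

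Take $\phi_j$ in the class with $\Omega=1$ and $K\to\kappa_n$. We may assume $|\phi_j|\le1$, since projection onto the unit ball does not increase $B$. The sequence is bounded in $H^1$, by $V\ge\frac12a_2f^2-{\rm const}\,f^6$ and Sobolev's inequality. A subsequence converges weakly and almost everywhere to some $\phi$. Set $w=\Omega[\phi]$ and $\psi_j=\phi_j-\phi$. Then $K[\psi_j]\to\kappa_n-K[\phi]$. The Brezis–Lieb lemma [16] gives $\int|\phi_j|^p-\int|\psi_j|^p\to\int|\phi|^p$ for $p=2,4,6$, so that $\Omega[\psi_j]\to1-w$.

The function $h_j=|\psi_j|$ is axially symmetric, even in $z$, and tends to zero locally in $L^4$. The planar Sobolev inequality for $\rho^{1/2}h_j$ gives $\int_{\rho>\rho_*}h_j^4\le{\rm const}/\rho_*$ for $\rho_*\ge1$. Hence $h_j\to0$ in $L^4$ on each slab $|z|<Z$. With $\zeta=\min(1,z_+/Z)$ we have
$$2K[\zeta h_j]\le K[\psi_j]+O(1/Z),\qquad 2\Omega[\zeta h_j]\ge\Omega[\psi_j]-a_4\int_{|z|<Z}h_j^4 .$$
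Letting $j\to\infty$ and then $Z\to\infty$, we obtain
$$\kappa_n\ge\kappa_nw_+^{1/3}+2^{2/3}\kappa_0\,(1-w)_+^{1/3}.\tag{10}$$
Since $B_n<2B_0$ means $\kappa_n<2^{2/3}\kappa_0$, this forces $w=1$, and $\phi$ is a minimizer.

Replacing $F$ by $|F|$ and $G$ by ${\rm sgn}(z)|G|$ leaves $B$ unchanged. The class (5) is the fixed set of a compact group $O(2)\times Z_2$ of combined spatial and internal symmetries. By symmetric criticality [17], the dilated minimizer solves the full field equation, and it is smooth because it is bounded. By the strong maximum principle, $F$ is either positive for $\rho>0$ or identically zero, and the same holds for $G$ in $z>0$. If $F\equiv0$, then $B_n=2B[G_+]\ge2B_0$, which has been excluded.

Fourth, we exclude $G\equiv0$, a bubble threaded by a string. If no choice of $c$ did so, this case would occur along a sequence with $n\alpha\to0$. There $K[\phi]=K[f]+n^2\int f^2/\rho^2$. Comparing $B[f]\ge B_0$ with Eq. (6) gives $n^2\int f^2/\rho^2\le Cn\alpha K[\phi]$. Since $K[\phi]=O(\alpha^{-2})$ and $\ell$ is of order $1/\alpha$,
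$$\frac1\ell\int\frac{f^2}{\rho^2}\le{\rm const}.\tag{11}$$
On the other hand $B_n/B_*\to1$, so Eq. (9) gives $\mathcal A\le4\pi\sigma\ell^2(1+o(1))$. By Eqs. (7) and (8), there are levels $t\in[\frac13,\frac23]$ with ${\rm Area}(\partial E_t)=4\pi\ell^2(1+o(1))$.

A set whose area exceeds the isoperimetric minimum by a fraction $\delta$ differs from a ball of equal volume by a fraction $O(\sqrt\delta)$ of that volume [18]. The sets $E_t/\ell$ are axially symmetric, so after shifts along $z$ they converge in measure to a unit ball centered on the axis. The integral of $\rho^{-2}$ over this ball diverges, and Fatou's lemma contradicts Eq. (11).

Both $F$ and $G$ are therefore nontrivial, and $\phi$ vanishes only at the origin. On each sphere around the origin the polar angle of $\phi$ runs from $0$ to $\pi$ while its azimuth is $n\varphi$, so the winding number is $n$. Finally $K[\phi]>K[f]$ gives $B_n>B_0$. This completes the proof of (A).

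The number of candidates for Eq. (1) thus grows at least like $1/\alpha$. The excess $B_n-B_0$ is $O(n/\alpha)$, as expected for a monopole tail cut off at the wall, and $B_n/B_0\to1$ for each fixed charge.

We turn to the fluctuations, and here nothing about the model will be needed. Let $\phi(x,\tau)$ have any number of components, with $x\in\mathbb R^d$ and $d\ge3$. The variable $\tau$ may run over a circle or a line, or be absent. Let $V$ be any $C^3$ potential, and let $\phi$ be a classical solution of $\Delta\phi^a=\partial V/\partial\phi^a$, where $\Delta=\nabla_x^2+\partial_\tau^2$. The second variation is
$$Q(\eta)=\int|\nabla\eta|^2+\eta\cdot V''(\phi)\eta=\int\eta\cdot H\eta,\qquad H=-\Delta+V''(\phi).\tag{12}$$
The number $\nu$ of negative modes is the largest dimension of a space of compactly supported $\eta$ on which $Q$ is negative definite. For a bubble in a massive false vacuum it is the number of negative eigenvalues of $H$. Our main result is the following.

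**(B)** *Suppose $0<\int|\nabla_x\phi|^2<\infty$. Then $\nu\ge1$. If $\nu\le d-2$, there is an affine subspace $L\subset\mathbb R^d$ of dimension $\nu-1$ such that every component of $\phi$ is invariant under the group $O(d+1-\nu)$ that fixes $L$ pointwise. In particular, $\nu=1$ implies $\phi=\phi(|x-x_0|,\tau)$ for some fixed $x_0$.*

The group cannot be enlarged. Indeed, $\nu$ uncoupled fields with ordinary bubbles centered at $\nu$ affinely independent points have exactly $\nu$ negative modes and exactly this symmetry. Mariş [19] obtained the same group for global minimizers under $\nu$ constraints, by reflecting the solution. No minimality is assumed in (B).

Our proof borrows two ideas from geometry. One is to sum the second variation over the conformal vector fields of a sphere [20]; for an isolated global monopole these give Goldhaber's deformation [21]. The other is Hersch's use of a topological argument to make trial functions orthogonal to the lowest mode [22].

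We may assume $\nu$ finite. Choose smooth compactly supported $\eta_1,\dots,\eta_\nu$ spanning a maximal negative space. By maximality, $Q\ge0$ on compactly supported Lipschitz fluctuations that are $Q$-orthogonal to all $\eta_j$. For a vector field $X$ on $\mathbb R^d$ write $X\phi=X\cdot\nabla_x\phi$. Differentiating the field equation gives the first of the following formulas, and the second defines $\Lambda(X)\in\mathbb R^\nu$:
$$H(X\phi)=-[\Delta,X]\phi,\qquad \Lambda_j(X)=\int (H\eta_j)\cdot X\phi .\tag{13}$$
The map $\Lambda$ is continuous under locally uniform convergence of $X$. It vanishes on translations and rotations, since these commute with $\Delta$.

Let $X$ be Lipschitz and $\xi=X\phi$, so that $|\xi|\le{\rm const}\,(1+|x|)|\nabla_x\phi|$. Let $\chi_k$ be a smooth cutoff, equal to one within distance $k$ of the origin and zero beyond $2k$, with gradient $O(1/k)$. Whenever $H\xi$ is locally integrable,
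$$Q(\chi_k\xi)=\int\chi_k^2\,\xi\cdot H\xi+\int|\nabla\chi_k|^2|\xi|^2 ,\tag{14}$$
and the last term tends to zero because $\nabla_x\phi\in L^2$. We shall use the following observation twice.

$(*)$ *If $\Lambda(X)=0$, then $Q(\chi_k\xi)\ge0$ for large $k$. If in addition $Q(\chi_k\xi)\to0$, then $H\xi=0$.*

The first part holds because $\chi_k\xi$ is $Q$-orthogonal to the $\eta_j$ for large $k$. For the second, write any test function $\eta$ as a combination of the $\eta_j$ plus a $Q$-orthogonal remainder $\eta'$. The Schwarz inequality for $Q$ on the orthogonal space gives
$$\Big|\int\xi\cdot H\eta\Big|^2=|Q(\chi_k\xi,\eta')|^2\le Q(\chi_k\xi)\,Q(\eta')\to0 .$$

First, consider partial dilations. Let $u(x)$ be the orthogonal projection of $x$ onto a linear subspace $\Pi$ of dimension $p\ge2$, and take $X=u$. Then $H\xi=-2\Delta_u\phi$, where $\Delta_u$ is the Laplacian along $\Pi$. An integration by parts in Eq. (14) gives
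$$Q(\chi_k\xi)\to-(p-2)\int|\nabla_u\phi|^2\le0 .$$
If $\Lambda(u)$ vanished, $(*)$ would give $\Delta_u\phi=0$. Then $\nabla_x\phi$ would be harmonic and square integrable on almost every translate of $\Pi$, hence zero. Therefore
$$\Lambda(u)\ne0\qquad\text{whenever }\dim\Pi\ge2 .\tag{15}$$
In particular $\nu\ge1$.

Second, put $m=d+1-\nu\ge3$, and let $L$ be an affine subspace of codimension $m$. Let $y$ be the normal displacement of $x$ from $L$, with $r=|y|$ and $\hat y=y/r$. For a vector $b$ normal to $L$ define
$$Y_b=b\cdot\hat y,\qquad X_b=rb-(b\cdot y)\hat y .\tag{16}$$
As an operator $X_b=\nabla_SY_b\cdot\nabla_S$, where $S$ is the unit sphere $S^{m-1}$ of directions $\hat y$. It commutes with every part of $\Delta$ except $r^{-2}\Delta_S$.

On this sphere the Hessian of $Y_b$ is $-Y_b$ times the metric, and the Ricci tensor is $m-2$ times the metric. Bochner's formula then gives $[\Delta_S,X_b]=(m-3)X_b-2Y_b\Delta_S$. So $\xi_b=X_b\phi$ satisfies
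$$H\xi_b=\frac1{r^2}\big(2Y_b\,\Delta_S\phi-(m-3)\,\xi_b\big).\tag{17}$$
This holds across $L$ as well, because $\xi_b$ is locally Lipschitz, the right side is $O(1/r)$, and $m\ge3$.

Now let $b$ run over an orthonormal basis of the normal space. We have $\sum Y_b^2=1$, $\sum Y_b\xi_b=0$ and $\sum|\xi_b|^2=|\nabla_S\phi|^2$. Hence, pointwise,
$$\sum_b\xi_b\cdot H\xi_b=-\frac{m-3}{r^2}|\nabla_S\phi|^2\le0,\qquad \sum_bY_b\,H\xi_b=\frac2{r^2}\Delta_S\phi .\tag{18}$$
Call $L$ balanced if $\Lambda(X_b)=0$ for every normal $b$. In that case each $Q(\chi_k\xi_b)$ is nonnegative by $(*)$, while their sum is at most $o(1)$ by Eqs. (14) and (18). So each tends to zero, and $H\xi_b=0$. The second identity in Eq. (18) gives $\Delta_S\phi=0$. Thus $\phi$ is constant on each sphere around $L$, which is the asserted symmetry.

Third, we show that a balanced $L$ exists. The affine functions on $\mathbb R^d$ form a space of dimension $d+1$. Its $m$-dimensional subspaces $\mathcal E$ form a Grassmann manifold, closed and of dimension $m\nu$. If $\mathcal E$ does not contain the constant $1$, the common zeros of its members form an affine subspace $L$ of codimension $m$. With $R$ the distance of $L$ from the origin, define the linear map
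$$\Sigma_{\mathcal E}:\mathcal E\to\mathbb R^\nu,\qquad \Sigma_{\mathcal E}(g)=\sqrt{1+R^2}\ \Lambda(X_{\nabla g}).\tag{19}$$
It depends continuously on $\mathcal E$, and vanishes exactly when $L$ is balanced.

The remaining subspaces have the form $\mathcal E=\mathbb R1\oplus\{b\cdot x:\ b\in\Pi\}$ with $\dim\Pi=m-1$, and are approached as $R\to\infty$. To find the limit of $\Sigma$, let $-Re$ be the point of $L$ nearest the origin, and write the normal space as an orthogonal sum $\mathbb Re\oplus\Pi$. Then $y=(R+e\cdot x)e+u$. On bounded sets of $x$, uniformly in $e$ and $\Pi$, Eq. (16) gives
$$X_e=-u+O(R^{-1}),$$
$$X_b=Rb+\big[(e\cdot x)b-(b\cdot x)e\big]+\frac1R\Big[\tfrac12|u|^2b-(b\cdot u)u\Big]+O(R^{-2})\qquad(b\in\Pi).\tag{20}$$
The first two terms of $X_b$ are a translation and a rotation, and $\Lambda$ annihilates them. The space $\mathcal E$ is spanned by $(R+e\cdot x)/\sqrt{1+R^2}$, which tends to $1$, and by the functions $b\cdot x$ with $b\in\Pi$. Hence $\Sigma$ extends continuously to the whole Grassmann manifold by
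$$\Sigma_{\mathcal E}(1)=-\Lambda(u),\qquad \Sigma_{\mathcal E}(b\cdot x)=\Lambda\big(\tfrac12|u|^2b-(b\cdot u)u\big),\tag{21}$$
these limits being independent of $e$. Since $m-1\ge2$, Eq. (15) shows that $\Sigma$ vanishes at none of the added points.

Now $\Sigma$ is a section of the bundle ${\rm Hom}(\mathcal E,\mathbb R^\nu)$, whose rank $m\nu$ equals the dimension of the base. For such a bundle, all sections with only nondegenerate zeros have the same number of zeros modulo two, the top Stiefel–Whitney number [23]. If it is odd, every continuous section has a zero.

Take $\nu$ affinely independent points $p_j$ and the section $g\mapsto(g(p_1),\dots,g(p_\nu))$. Its only zero is the space $\mathcal E_0$ of functions vanishing at all $p_j$. This zero is nondegenerate, because nearby subspaces are graphs of linear maps from $\mathcal E_0$ to a complement, and evaluation is an isomorphism on that complement. Therefore $\Sigma$ has a zero, a balanced $L$ exists, and (B) is proved.

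For Kim's hedgehog $\phi=f(r)\hat x$ the negative directions can be exhibited.

**(C)** *For any smooth $O(3)$-symmetric potential with a massive false vacuum at $\phi=0$, every hedgehog bubble has $\nu\ge4$. In the model (2), every hedgehog bubble with $B<9\pi^2/4$ has $\nu\ge9$. This includes the hedgehog of least action for all $3/8\le\alpha<1/2$.*

The field decays exponentially, so cutoffs may be omitted. With $W=V'(f)/f$ we have $H=-\nabla^2+W+(V''(f)-W)\hat x\hat x^{T}$. Fluctuations of different total angular momentum $J$ are $Q$-orthogonal. For $J=0$, the dilation $x\cdot\nabla\phi$ has $Q=-K<0$.

For $J\ge1$ take $\eta=f(r)(sY\hat x+\nabla_SY)$, where $s$ is a constant and $Y$ is a normalized real spherical harmonic with $\mu=J(J+1)$. The angular factor has squared norm $s^2+\mu$. Its derivative along a unit tangent vector $e_i$ is $(s-1)Y_i\hat x+(sY\delta_{ij}+Y_{ij})e_j$. Since $\int Y_{ij}Y_{ij}=\mu^2-\mu$, its gradient has squared norm $(\mu+2)s^2-4\mu s+\mu^2$. The field equation gives $\int(f'^2+Wf^2)r^2dr=-2\int f^2dr$. Altogether
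$$Q(\eta)=qs^2+\mu\,(s^2-4s+\mu-2)\int_0^\infty f^2dr,\qquad q=\int_0^\infty(V''-W)f^2r^2dr .\tag{22}$$
For $J=1$ this is negative at small $s>0$, whatever the sign of $q$. That gives three more negative modes, so $\nu\ge4$. For $J=2$ and $s=2$ it equals $4q$, so there are five more if $q<0$.

In the model (2) put $I_p=\int f^p\,d^3x$. Multiplying the field equation by $\phi$ gives $K+2a_2I_2-4a_4I_4+6I_6=0$. Together with $K=6\Omega=3B$ this yields $a_4I_4=B+2I_6$, and so
$$4\pi q=24I_6-8a_4I_4=8(I_6-B).\tag{23}$$
Write $f(r)=r\,h(r^3)$. As a radial function on $\mathbb R^3$, $h$ has $\int|\nabla h|^2=K/3=B$ and $\int h^6=3I_6$. The sharp Sobolev inequality $\int h^6\le\frac{16}{27\pi^4}(\int|\nabla h|^2)^3$ [24] gives $I_6\le16B^3/(81\pi^4)$. Hence $q<0$ when $B<9\pi^2/4$.

A hedgehog of least action exists for every $\alpha$. Indeed, in the minimization used for (A) the remainder $h_j$ is now radial, so it tends to zero in $L^4(\mathbb R^3)$ and $w\ge1$. The trial function $f=\gamma re^{-r}$ has $K=I_2=3\pi\gamma^2$, $I_4=\frac{45\pi}{256}\gamma^4$ and $I_6=\frac{35\pi}{2187}\gamma^6$. Optimizing $\gamma$ gives, when $D>0$,
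$$B\le\frac{\pi}{\sqrt{2D}},\qquad D=\Big(\frac{45}{256}\Big)^2\frac{(2-\alpha)^2}{12(1-2\alpha)}-\frac{35}{2187}.\tag{24}$$
Here $D$ increases with $\alpha$ and exceeds $0.011$ at $\alpha=3/8$. So $B<21.2<9\pi^2/4$ for $\alpha\ge3/8$, and (C) follows.

We can now return to Eq. (1), with the standard criterion that a decay channel has one negative mode [1,4]. At any nonzero temperature, (B) with $d=3$ shows that such a solution depends on position only through $|x-x_0|$. At a fixed time its values lie on a curve in field space, so its winding number vanishes on every closed surface on which it is defined. This excludes all bubbles with monopoles, whatever their charge, shape or time dependence, including those of (A).

For static fields in the model (2), exactly one term survives. Each component of a radial solution satisfies the same equation $h''+2h'/r=Wh$ and is regular at the origin, so $\phi=h(r)\hat e$ with constant $\hat e$. If $h$ had a node, $-\nabla^2+W$ would have a negative eigenvalue, giving two additional negative modes perpendicular to $\hat e$. So $h$ has one sign. After rescaling it solves $-\nabla^2h+\omega h-h^3+h^5=0$ with $\omega=3a_2/(4a_4^2)\in(0,\frac3{16})$, whose positive radial $H^1$ solution is unique [25]. The ordinary bubble is therefore the only static channel. The ratio $\Gamma^{(1)}/\Gamma^{(0)}\approx28$ estimated in Ref. [8] at $\alpha=0.47$ should not be read as a ratio of nucleation rates. At that coupling the least-action hedgehog has at least nine negative modes.

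Result (B) also reaches beyond the thermal problem. With $d=4$ it shows that every multi-field bounce with one negative mode is $O(4)$ symmetric, and every one with two is $O(3)$ symmetric. The latter has a mirror plane, so the zero-velocity hypothesis can be dropped from the single-field bound $\nu\ge3$ of Ref. [11]. With $\tau$ read as the coordinate across a domain wall, (B) gives $O(3)$ symmetry for wall-seeded bounces with $\nu=1$, a symmetry proved for those of least action in Ref. [26].

The symmetry statement holds as well on a fixed Euclidean de Sitter background $S^d\subset\mathbb R^{d+1}$, for $1\le\nu\le d-2$. There one takes $y$ to be the projection of $x$ onto an $m$-dimensional subspace $\mathcal E\subset\mathbb R^{d+1}$. Eqs. (16)–(18) are unchanged, no cutoff is needed, and $b\mapsto\Lambda(X_b)$ is already a section over the whole Grassmann manifold.

Our arguments do not cover gauge fields or dynamical gravity. They also leave open the value of $c$ in (A), the exact number of negative modes of the monopole bubbles, and whether such saddle points contribute to the path integral other than as decay channels.
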